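\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Set}{\mathrm{Set}}
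\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\ap}{\mathrel{\#}}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title[The generic completion and the generic local field]{Point-free Construction of the Generic Completion and the Generic Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Point-free Topology, Geometric Logic, Classifying Toposes, Places, Local Fields}
\subjclass[2020]{Primary 18F10; Secondary 03G30, 12J20, 18F70}

\begin{abstract}
We construct classifying toposes for the completions of a field and for local fields. For any discrete field $F$, the quotient of the space of absolute values by real exponentiation is shown to classify a geometric theory with five axioms, and to carry a generic completion of $F$. When $F=\Q$, this is a single point-free field whose fibres are $\Q$, $\R$ and all the $\Q_p$. This supplies the topos of places and the generic completion sought by Ng and Vickers.

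We then classify the non-discrete locally compact point-free fields in an arbitrary topos, extending the theorem of van Dantzig and Pontryagin to all continuous families of fields, and deduce that they too are the models of a geometric theory. These results are constructive. By contrast, no topos classifies all complete fields, an obstruction being the degeneration of $\R$ to a non-Archimedean field.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to show that two kinds of topological field, the completions of a given field $F$ and the local fields, are the models of geometric theories. That is, we construct toposes $\Pl(F)$ and $\LF$ together with equivalences
\begin{align*}
\{\text{maps } \E\to\Pl(F)\} &\;\simeq\; \{\text{completions of $F$ in }\E\} &&\text{(Theorem~\ref{thm:completions})}\\
\{\text{maps } \E\to\LF\} &\;\simeq\; \{\text{non-discrete locally compact fields in }\E\} &&\text{(Theorem~\ref{thm:local})}
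\end{align*}
for every topos $\E$, compatible with base change. The fields on the right are point-free. They are defined by conditions on their topology, and no absolute value is part of the data.

Ng and Vickers developed point-free exponentiation in order to reach a result of the first kind. In~\cite[\S5.2]{NV22} they propose to construct a classifying topos of places of $\Q$, and then a geometric theory of completions of $\Q$ up to topological equivalence, whose generic model would allow one to reason about $\R$ and all the $\Q_p$ at once. They have since proved a point-free Ostrowski Theorem~\cite{NV23} and analysed the places of $\Q$ one at a time~\cite{Ng,NVblur}. To our knowledge, neither the whole topos of places nor the generic completion has been determined before. We obtain both, for every discrete field.

The second equivalence dispenses with the dense subfield. In $\Set$ it is the classification of local fields due to van Dantzig, Pontryagin and Jacobson (see~\cite{War}). In a topos of sheaves it determines every way in which a local field can vary continuously. The answer is
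\[
\LF\;=\;\mathbf{1}\;\amalg\; B(\Z/2)\;\amalg\;\coprod_{q}\,[\thT_q],
\]
where the first two summands account for $\R$ and $\CC$, the index $q$ runs over prime powers, and $\thT_q$ is a coherent theory of towers of finite rings.

The argument has four steps.
\begin{itemize}
\item[] \textbf{Step 1:} Axiomatise a place by its open unit ball, and identify the resulting space $\Pl(F)$ with the quotient of the absolute values by exponentiation.
\item[] \textbf{Step 2:} Take the quotient of the whole bundle of metric completions by exponentiation, and show that it is the generic completion.
\item[] \textbf{Step 3:} Construct an absolute value on any non-discrete locally compact field.
\item[] \textbf{Step 4:} Use compactness to decide whether that field is real, complex or non-Archimedean, and recover it from finite sets.
\end{itemize}

\smallskip\noindent
The existence of these toposes is not a formality, since a topos can only classify structures that are recoverable from sets. Indeed, the bundle of metric completions of $\Q$ does \emph{not} descend to the topos of places, and so its topology must change near the trivial place in Step~2. Nor can local compactness be weakened to completeness in the second equivalence. We prove both failures in Section~\ref{subsec:nogo}.

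\smallskip\noindent\textbf{Outline of Paper.}
Section~\ref{sec:prelim} fixes conventions and prepares two tools, one for using excluded middle harmlessly and one for recognising isomorphisms of point-free groups. Sections~\ref{sec:places} and~\ref{sec:completions} carry out Steps~1 and~2. Section~\ref{sec:local} carries out Steps~3 and~4. Section~\ref{sec:compare} gives the counterexamples, compares our results with earlier work, and returns to the number-theoretic questions of~\cite{NV22}.

\section{Preliminaries in Point-free Topological Algebra}\label{sec:prelim}

We assume the pointwise style of reasoning explained in~\cite[\S1]{NV22}. This section collects the further background that we need.

\subsection{Spaces and Descent}

\begin{conv}
``Topos'' means a bounded topos over a fixed elementary topos with natural numbers object. Until Section~\ref{sec:compare} we argue constructively and without choice, so our results may be applied inside any topos. A \emph{space} is a locale, a set is a discrete space, and a \emph{finite} set is one in bijection with some $\{1,\dots,n\}$. A \emph{point} of a space may live in any topos over the one at hand. When reasoning about a point we change base to that topos without changing notation. Reals are Dedekind reals.
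\end{conv}

A space is \emph{overt} if its map to $\mathbf 1$ is open. An open $W$ of an overt space is \emph{positive} if $W\to\mathbf 1$ is a surjection.

\begin{fact}[{\cite{JT,Ver}, \cite[C3, C5]{Ele}}]\label{fact:locales}\leavevmode
\begin{enumerate}
\item Overtness and compactness are stable under base change. Open conditions remain open under existential quantification over an overt space, and under universal quantification over a compact space. Products, images and closed subspaces of compact spaces are compact.
\item Open surjections are stable under base change and are effective descent morphisms for spaces. Overtness, compactness and discreteness can be checked after base change along an open surjection.
\item If an overt group $G$ acts on a space $Z$, the invariant opens are the opens of a space $Z/G$. The map $Z\to Z/G$ is an open surjection, and the image of an open $W$ is its \emph{saturation} $GW=\{z\mid\exists g\in G.\ gz\in W\}$.
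\end{enumerate}
\end{fact}

\begin{conv}[``Locally'']
A statement holds \emph{locally} if it holds after base change along some open surjection. Thus a positive open locally has a point. A construction that is made locally, and is independent of choices up to canonical isomorphism, descends by Fact~\ref{fact:locales}(ii).
\end{conv}

We use the exponentials and logarithms of~\cite{NV22}. For $\lambda>0$ we extend $x\mapsto x^\lambda$ to $[0,\infty)$ by declaring, for positive rationals $r$, that $x^\lambda<r$ iff $x<r^{1/\lambda}$, and $r<x^\lambda$ iff $r^{1/\lambda}<x$.

\subsection{Boolean Points}

A \emph{Boolean point} is a point that lives in a Boolean topos. The following is the standard choice-free part of Barr's Theorem.

\begin{lem}[Boolean Lemma]\label{lem:boolean}
A subspace of $Z$ that contains every Boolean point is the whole of $Z$. A map $Z'\to Z$ is a surjection if every Boolean point of $Z$ lifts to $Z'$ after a surjective base change.
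\end{lem}
\begin{proof}
There is a localic surjection from a Boolean topos to the topos of sheaves on $Z$ \cite[A4.5.23]{Ele}, and any subspace through which a surjection factors is the whole space. For the second claim, apply the first to the image of $Z'$.
\end{proof}

\begin{discussion}
An inclusion between opens defines a subspace, and so does an equation between maps. Hence we must \emph{define} our opens and maps geometrically, but we may \emph{verify} inclusions and equations between them using excluded middle. This covers the verification that a geometric construction satisfies the axioms for a point of some space. The conclusions hold constructively.
\end{discussion}

The usual proofs of the following classical results use no choice, so they are available at Boolean points. See~\cite[Ch.~1]{Art} and~\cite{War}.

\begin{fact}\label{fact:classical}
Assume excluded middle.
\begin{enumerate}
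\item (H\"older) An Archimedean totally ordered abelian group embeds in $\R$, uniquely up to a positive scalar.
\item (Artin) Let $|\cdot|$ be a multiplicative function from a field to $[0,\infty)$ that vanishes exactly at $0$. If $|x+y|\le B\max(|x|,|y|)$ for some constant $B$, then
\begin{equation}\label{eq:artin}
|x+y|\le\max(1,|2|)\cdot\max(|x|,|y|).
\end{equation}
In that case the triangle inequality holds iff $|2|\le2$.
\item (Ostrowski) On $\Q$, such a function is trivial or is a positive power of $|\cdot|_\infty$ or of some $|\cdot|_p$. On any field, if $|2|=2$, then every finitely generated subfield embeds isometrically in $\CC$.
\end{enumerate}
\end{fact}

\subsection{Localic Fields}

\begin{defi}
A \emph{localic field} is an overt space $K$ with a commutative ring structure such that $\{0\}$ is closed, and its open complement $K^\times$ contains $1$ and carries a map $x\mapsto x^{-1}$ with $xx^{-1}=1$. We write $x\ap y$ for $x-y\in K^\times$.
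\end{defi}

Over a base space $B$, this is an open map $K\to B$ with continuous fibrewise field operations and closed zero section. In a Boolean topos the points of $K$ form an ordinary field. Every compact subspace $D\subseteq K$ is closed, and we write $x\notin D$ for its open complement $\forall d\in D.\ x\ap d$.

A map $f$ of overt spaces is \emph{dense} if $f^{-1}W$ is positive whenever $W$ is. This is often called strong density. It is stable under base change and finite products. Two maps to a localic field that agree after composition with a dense map are equal. We use the following form of Johnstone's Closed Subgroup Theorem~\cite{JohCSG}: \emph{a dense overt subgroup of an overt localic group is the whole group}. It makes completeness automatic, as the next two lemmas show; compare~\cite[\S5]{Man}.

\begin{lem}[Isomorphism Lemma]\label{lem:iso}
Let $f\colon H\to K$ be a dense homomorphism of overt localic abelian groups. If each neighbourhood of $0$ in $H$ contains the preimage of a neighbourhood of $0$ in $K$, then $f$ is an isomorphism.
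\end{lem}
\begin{proof}
Let $V$ be open in $H$. By continuity of addition, $V$ is the join of the opens $W$ such that $W+f^{-1}U\subseteq V$ for some open $U\ni0$ of $K$. For such $W$ and $U$, the open
\[V'=\{y\in K\mid\exists w\in W.\ y-f(w)\in U\}\]
satisfies $W\subseteq f^{-1}V'\subseteq V$. So $f$ is an embedding, and the Closed Subgroup Theorem applies.
\end{proof}

\begin{lem}[Extension Lemma]\label{lem:ext}
Let $f\colon A\to K$ and $g\colon A\to L$ be homomorphisms from a discrete ring to localic fields, with $f$ dense. Suppose that for each open $V\ni0$ of $L$ there is an open $U\ni0$ of $K$ with $f^{-1}U\subseteq g^{-1}V$. Then $g=hf$ for a unique homomorphism $h\colon K\to L$.
\end{lem}
\begin{proof}
Let $\Gamma\subseteq K\times L$ be the weak closure of the image of $(f,g)$, that is, the largest subspace in which that image is dense. It is overt, and it is a subring because $A\times A$ is dense in $\Gamma\times\Gamma$.

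Given $V$, choose $V'\ni0$ with $V'+V'\subseteq V$, and $U\ni0$ with $f^{-1}U\subseteq g^{-1}V'$. If $(x,y)\in\Gamma$ and $x\in U$, then by density there is $a\in A$ with $f(a)\in U$ and $y-g(a)\in V'$. Hence $y\in V$. By Lemma~\ref{lem:iso} the projection $\Gamma\to K$ is an isomorphism, so $\Gamma$ is the graph of the required $h$. Uniqueness follows from density.
\end{proof}

\section{Places}\label{sec:places}

Fix a \emph{discrete field} $F$: a set with a commutative ring structure in which $0\ne1$ and every element is zero or invertible. In this section we compute the quotient of its absolute values by exponentiation.

\subsection{The Geometric Theory of Places}

\begin{defi}\label{def:av}
An \emph{absolute value} on $F$ is a multiplicative map $v=|\cdot|\colon F\to[0,\infty)$ that satisfies $|0|=0$, $|1|=1$ and~\eqref{eq:artin}. We write $X$ for the space of absolute values, and $\av(F)\subseteq X$ for the subspace on which $|2|\le2$.
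\end{defi}

By Fact~\ref{fact:classical}(ii) and the Boolean Lemma, $\av(F)$ consists of the absolute values in the narrower sense, those satisfying the triangle inequality. The multiplicative group $G=(0,\infty)$ acts on $X$ by $v\mapsto v^\lambda$, and the submonoid $(0,1]$ preserves $\av(F)$.

\begin{defi}\label{def:place}
A \emph{place} of $F$ is a subset $M\subseteq F$ such that, for all $x,y\in F$:
\begin{enumerate}[label=(P\arabic*)]
\item $0\in M$, and $1\in M\Rightarrow\bot$;
\item $x\in M\land y\in M\Rightarrow xy\in M$;
\item $xy\in M\Rightarrow x\in M\lor y\in M$;
\item $x\in M\Rightarrow\bigvee_{n\ge1}x^ny\in M$;
\item $x\in M\land y\in M\land 2x\in M\land 2y\in M\Rightarrow x+y\in M$.
\end{enumerate}
We write $\Pl(F)$ for the space of places. The \emph{trivial} place is $\{0\}$, and a place is \emph{non-trivial} if it has a non-zero element.
\end{defi}

The axioms mention no real numbers, and they treat Archimedean and non-Archimedean places alike. Each absolute value gives a place $\pl(v)=\{x\mid|x|<1\}$, so we have a $G$-invariant map $\pl\colon X\to\Pl(F)$.

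\begin{lem}\label{lem:holder}
Assume excluded middle, and let $M$ satisfy \textup{(P1)--(P4)}. Then $M=\{x\mid|x|<1\}$ for a multiplicative $|\cdot|\colon F\to[0,\infty)$ vanishing exactly at $0$, which is unique up to a positive exponent. It is an absolute value iff $M$ satisfies \textup{(P5)}.
\end{lem}
\begin{proof}
By (P1) and (P3), $H=\{x\in F^\times\mid x,x^{-1}\notin M\}$ is a subgroup and $MH\subseteq M$. By (P1) and (P2), the image of $M\setminus\{0\}$ is the strictly negative cone of a total order on $F^\times/H$. This order is Archimedean by (P4), so H\"older's Theorem gives the first claim.

Clearly \eqref{eq:artin} implies (P5). If \eqref{eq:artin} fails for $x,y$, then (P5) applied to $x/(x+y)$ and $y/(x+y)$ gives $1\in M$.
\end{proof}

\subsection{The Quotient by Exponentiation}

The following calculation eliminates the exponent from a system of inequalities. We will use it for both places and completions.

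\begin{lem}[Saturation Lemma]\label{lem:sat}
Let $G$ act on a space $Z$, and let $u_0,\dots,u_m\colon Z\to[0,\infty)$ satisfy $u_j(z^\lambda)=u_j(z)^\lambda$. Let $b_0,\dots,b_m$ be integers, and suppose $u_0=1$ and $b_0=1$. Then the saturation of $W=\bigwedge_j\{u_j<2^{b_j}\}$ is
\[GW=\bigwedge_{b_j>0\ge b_k}\bigl\{u_k^{\,b_j}\,u_j^{-b_k}<1\bigr\}.\]
\end{lem}
\begin{proof}
A Boolean point lies in $GW$ iff there is $\mu>0$ with $u_j<2^{b_j\mu}$ for all $j$. These inequalities imply the displayed ones. Conversely, assume the displayed ones, and write $\max_{b_j>0}u_j^{1/b_j}=2^{\mu_0}$. Then $\mu_0\ge0$ because $u_0=1$. Using an index $j$ that attains the maximum, we get $u_k<2^{b_k\mu_0}$ whenever $b_k\le0$. So any $\mu$ slightly larger than $\mu_0$ will do.
\end{proof}

A \emph{box} is an open of $X$ of the form $\bigwedge_{j\le m}\{|y_j|<2^{b_j}\}$, with $y_j\in F^\times$ and $b_j\in\Z$. We always include the vacuous condition $y_0=1$, $b_0=1$. Boxes form a base, since $|y|<2^{b/n}$ iff $|y^n|<2^b$, and a lower bound on $|y|$ is an upper bound on $|y^{-1}|$.

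The equivalence relation of~\cite[\S5.2]{NV22} identifies $v\in\av(F)$ with $v^\alpha$ for $\alpha\in(0,1]$. The universal topos in which this is done coherently is the \emph{descent topos}~\cite{Moe}. Its objects are the sheaves $E$ on $\av(F)$ with bijections $\theta_{v,\alpha}\colon E_v\to E_{v^\alpha}$, geometric in $(v,\alpha)$, such that $\theta_{v,1}=\mathrm{id}$ and $\theta_{v^\alpha,\beta}\,\theta_{v,\alpha}=\theta_{v,\alpha\beta}$.

\begin{thm}\label{thm:places}
The map $\pl\colon X\to\Pl(F)$ is an open surjection and induces $X/G\cong\Pl(F)$. Its restriction to $\av(F)$ exhibits $\Pl(F)$ as the descent topos.
\end{thm}
\begin{proof}
We compare opens first and sheaves afterwards.

\smallskip\noindent\emph{Step 1: Opens.}
By the Saturation Lemma, the saturation of a box is a finite meet of opens $\{|y|<1\}$, which come from $\Pl(F)$. Every invariant open is a join of such saturations, so $X/G\to\Pl(F)$ is an embedding. It is a surjection by Lemmas~\ref{lem:holder} and~\ref{lem:boolean}. Hence it is an isomorphism, and $\pl$ is an open surjection.

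\smallskip\noindent\emph{Step 2: Equivariant sheaves.}
Let $E\to X$ be a $G$-equivariant local homeomorphism, and $s$ a section over a box $U$. We claim that
\[v\in U\ \land\ v^\lambda\in U\ \Longrightarrow\ s(v^\lambda)=s(v)^\lambda.\]
The conditions $\mu\log_2|y_j|<b_j$ that express $v^\mu\in U$ are linear in $\mu$, so they hold for $\mu=1+\tau(\lambda-1)$ with $\tau\in[0,1]$. Then $\tau\mapsto s(v^\mu)^{1/\mu}$ is a map from $[0,1]$ to the set $E_v$. Such a map is constant, which proves the claim.

It follows that the saturation of the open $s(U)\subseteq E$ maps isomorphically to $GU$. So the topos of equivariant sheaves is generated by its subterminal objects, the invariant opens. It is therefore the topos of sheaves on $X/G$.

\smallskip\noindent\emph{Step 3: From the monoid to the group.}
An equivariant sheaf restricts to an object of the descent topos. Conversely, given $(E,\theta)$ and $v\in X$, put
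\[\widetilde E_v=\operatorname*{colim}_{\lambda}E_{v^\lambda},\]
where $\lambda$ decreases through the positive rationals with $|2|^\lambda<2$. This is a directed colimit of bijections, and it is geometric in $v$. For $\alpha\in G$, the maps $\theta_{v^\lambda,\alpha\mu/\lambda}\colon E_{v^\lambda}\to E_{(v^\alpha)^\mu}$, with $\mu$ rational and $\alpha\mu<\lambda$, induce a map $\widetilde E_v\to\widetilde E_{v^\alpha}$. The cocycle identity shows that this is independent of $\lambda$ and $\mu$, that it is an action, and that $E\mapsto\widetilde E$ is inverse to restriction.
\end{proof}

\begin{cor}\label{cor:PlQ}
Let $\Sigma=\{\infty,2,3,5,\dots\}$. Then $\Pl(\Q)$ is the space of subsets of $\Sigma$ with at most one element. Its open subspace of non-trivial places is the set $\Sigma$.
\end{cor}
\begin{proof}
Send a place $M$ to $\{p\text{ prime}\mid p\in M\}\cup\{\infty\mid\frac12\in M\}$, and send a subset $\sigma$ to $\{0\}\cup\bigcup_{w\in\sigma}\{x\mid|x|_w<1\}$. Both constructions are geometric. They are well defined and mutually inverse on Boolean points, by Lemma~\ref{lem:holder} and Ostrowski's Theorem.
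\end{proof}

\section{Completions}\label{sec:completions}

We now build a localic field over $\Pl(F)$ and establish its universal property. The starting point is the usual completion, taken over $X$.

\subsection{Metric Completions}\label{subsec:metric}

Fix $v\in X$. We use the following presentation of the localic completion of~\cite{Vic}. A point $\xi$ of $F_v$ is a family of non-negative reals $|\xi-x|$, indexed by $x\in F$, such that:
\begin{enumerate}[label=(\alph*)]
\item for each rational $\epsilon>0$, some $x$ has $|\xi-x|<\epsilon$;
\item for each rational $\lambda>0$ with $|2|^\lambda<2$, and all $x,y\in F$, each of $|\xi-x|^\lambda$, $|\xi-y|^\lambda$, $|x-y|^\lambda$ is at most the sum of the other two.
\end{enumerate}
Then $|\xi-x|$ is the limit of $|y-x|$ as $y\to\xi$ in $F$. Consequently the balls $\{|\xi-x|<\epsilon\}$ form a base, $F_v$ is overt, and $F\to F_v$ is dense. Write $|\xi|$ for $|\xi-0|$, and define
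\[
|(\xi+\eta)-z|=\lim|x+y-z|,\qquad|\xi\eta-z|=\lim|xy-z|,\qquad|\xi^{-1}-z|=\frac{|1-z\xi|}{|\xi|}.
\]
Here $x\to\xi$ and $y\to\eta$, and the last formula assumes $|\xi|>0$. The triangle inequality for $|\cdot|^\lambda$, with its consequence
\[|xy-x'y'|^\lambda\le|x|^\lambda|y-y'|^\lambda+|y'|^\lambda|x-x'|^\lambda,\]
gives explicit error bounds, so the limits are geometrically constructed reals. On Boolean points these are the operations of the ordinary completion. Hence $F_v$ is a localic field, with $F_v^\times=\{|\xi|>0\}$.

Let $Y_n$ be the space of tuples $(v,\xi_1,\dots,\xi_n)$ with $v\in X$ and $\xi_i\in F_v$. By passing to the limit, the inequalities in (b) hold for all real $\lambda>0$ with $|2|^\lambda\le2$. So $G$ acts on $Y_n$ by raising all the given reals to a common power. The field operations are equivariant. A base for $Y_n$ is given by the opens
\begin{equation}\label{eq:base}
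U\wedge\bigwedge_{i\le n}\{|\xi_i-x_i|<2^{-c_i}\},
\end{equation}
where $U$ is a box, $x_i\in F$, and the $c_i$ are positive integers.

\subsection{The Generic Completion}

\begin{defi}
The \emph{generic completion} is the bundle $\hF=Y_1/G\to X/G=\Pl(F)$. We write $\hF_M$ for its fibre over a place $M$, and $\m\subseteq\hF$ for the open given by $|\xi|<1$.
\end{defi}

Quotients need not commute with fibre products, so it is not yet clear that $\hF$ is even a ring.

\begin{prop}\label{prop:generic}
Over $\Pl(F)$, the space $\hF$ is a localic field in which $F$ is dense. The opens
\[\m_S=\{\xi\mid a\xi\in\m\text{ for all }a\in S\},\qquad S\subseteq F^\times\text{ finite},\]
form a base of neighbourhoods of $0$.
\end{prop}
\begin{proof}
Write $\hF^n$ for the $n$-fold fibre product over $\Pl(F)$.

\smallskip\noindent\emph{Step 1: $Y_n/G\to\hF^n$ is an isomorphism.}
Apply the Saturation Lemma to the open~\eqref{eq:base}. The conditions on the $\xi_i$ all have negative exponent $-c_i$, so the lemma never pairs two of them. Thus the saturation is a finite meet of invariant opens, each involving at most one $\xi_i$. Such a meet comes from $\hF^n$, so the map is an embedding.

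Now take a point of $\hF^n$. Since $Y_1\to\hF$ is an open surjection, after a surjective base change its coordinates lift to Boolean points $(v_i,\xi_i)$ of $Y_1$. The $v_i$ have the same place, so by Lemma~\ref{lem:holder} we may act on each lift by $G$ to make them equal. This gives a lift to $Y_n$. Hence the map is also a surjection.

\smallskip\noindent\emph{Step 2: The field structure.}
By Step~1 the equivariant ring operations induce operations on $\hF$. The ring laws hold because $Y_n\to\hF^n$ is a surjection. The invariant open $\{|\xi|>0\}$ gives an open $\hF^\times$, to which inversion passes in the same way. Its closed complement is the zero section, since a point of that complement lifts locally to a point of $Y_1$ with $|\xi|=0$.

Let $V$ be an open of $\hF$ containing a point over $M$. Lift the point locally to $(v,\xi)$. Since $F$ is dense in $F_v$, the fibre of $V$ over $M$ contains an element of $F$. This shows both that $\hF$ is overt over $\Pl(F)$ and that $F$ is dense in it.

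\smallskip\noindent\emph{Step 3: Neighbourhoods of $0$.}
Let $V$ be an invariant open of $Y_1$ containing $(v,0)$. There are a box $U=\bigwedge_j\{|y_j|<2^{b_j}\}$ containing $v$, and a positive integer $c$, such that $U\wedge\{|\xi|<2^{-c}\}\subseteq V$. Increase $c$ until it is divisible by every positive $b_j$. By the Saturation Lemma,
\[V\ \supseteq\ GU\wedge\bigwedge_{b_j>0}\bigl\{|y_j^{\,c/b_j}\xi|<1\bigr\}.\]
So $V$ contains some $\m_S$ over the neighbourhood $GU$ of $\pl(v)$.
\end{proof}

\subsection{The Universal Property}

A point $x$ of a localic field is \emph{topologically nilpotent} if every neighbourhood of $0$ contains $x^n$ for all large $n$. The next definition is modelled on the criteria of Shafarevich and Kaplansky for a topological field to admit an absolute value~\cite{Kap,War}.

\begin{defi}\label{def:completion}
A \emph{completion} of $F$ is a localic field $K$ with a dense homomorphism $F\to K$, such that there is an open $\m\ni0$ with the following properties:
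\begin{enumerate}
\item every point of $\m$ is topologically nilpotent;
\item if $xy\in\m$ then $x\in\m$ or $y\in\m$;
\item the opens $\m_S$, for finite $S\subseteq F^\times$, form a base of neighbourhoods of $0$.
\end{enumerate}
A morphism of completions is a homomorphism of localic $F$-algebras.
\end{defi}

By (i) and (ii), $\m$ consists of exactly the topologically nilpotent points, so it is not extra structure. Condition (iii) says that $0$ has only those neighbourhoods that the openness of $\m$ forces on it. Completions are stable under base change.

\begin{thm}\label{thm:completions}
In every topos, the assignments
\[K\longmapsto M_K=\{x\in F\mid x\in\m\},\qquad M\longmapsto\hF_M\]
are inverse equivalences between completions of $F$ and places of $F$ ordered by inclusion. They commute with base change. Thus $\Pl(F)$ is the classifying topos of completions of $F$, and $\hF$ is the generic model.
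\end{thm}
\begin{proof}
Compatibility with base change is immediate from the definitions.

\smallskip\noindent\emph{Step 1: $M_K$ is a place.}
We have $0\in\m$, and $1$ is not topologically nilpotent because $\{x\mid x\ap1\}$ is a neighbourhood of $0$. This gives (P1). Axioms (P2) and (P4) follow from the description of $\m$ by nilpotence and the continuity of multiplication, and (P3) is (ii).

For (P5) we may assume excluded middle. The case $M_K=\{0\}$ is clear, so let $0\ne t\in M_K$ and take $|\cdot|$ from Lemma~\ref{lem:holder}. By (iii) there is $S$ with $\m_S+\m_S\subseteq\m$, and by (i) some $t^n$ lies in $\m_S$. If $x\in F$ has $|x|\le1$, then $t^nx\in\m_S$ too, so $|1+x|<|t|^{-n}$. By Fact~\ref{fact:classical}(ii), $|\cdot|$ is an absolute value, and (P5) follows.

\smallskip\noindent\emph{Step 2: Morphisms.}
A morphism $K\to L$ preserves topological nilpotence, so $M_K\subseteq M_L$. Conversely, if $M_K\subseteq M_L$, then an element of $F$ that lies in $\m_S$ in $K$ also does so in $L$. By (iii) and the Extension Lemma, there is exactly one morphism $K\to L$.

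\smallskip\noindent\emph{Step 3: $\hF_M$ is a completion with place $M$.}
Density and (iii) are Proposition~\ref{prop:generic}. Condition (ii), the inclusions
\[\m\subseteq\bigvee_n\{\xi\mid\xi^n\in\m_S\},\qquad\m\cdot\m_S\subseteq\m_S,\]
and the identity $M_{\hF_M}=M$ can all be checked on the spaces $Y_n$. There they follow from the definition of $\m$ and the multiplicativity of $|\cdot|$. The two inclusions, with (iii), give (i).
\end{proof}

\begin{cor}\label{cor:fibres}
If $\pl(v)$ is non-trivial, or if it is trivial, then $\hF_{\pl(v)}\cong F_v$. In particular the fibres of $\widehat\Q$ over the trivial place, over $\infty$ and over $p$ are $\Q$, $\R$ and $\Q_p$.
\end{cor}
\begin{proof}
It suffices to see that $F_v$ is a completion, with $\m=\{|\xi|<1\}$. Only (iii) needs comment. If $0<|t|<1$ for some $t\in F$, the balls $t^n\m$ form a base at $0$. If $v$ is trivial, then $F_v=F$ and $\m=\{0\}$.
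\end{proof}

So in $\Set$, Definition~\ref{def:completion} describes exactly the usual completions. In any topos, the completions with non-trivial place are those that are locally metric completions at a non-trivial absolute value.

\section{Local Fields}\label{sec:local}

We now drop the field $F$, and assume nothing about nilpotent points.

\begin{defi}
A localic field $K$ is \emph{locally compact} if $0$ has a compact neighbourhood. It is \emph{non-discrete} if $V\wedge K^\times$ is positive for every open $V\ni0$. It is a \emph{local field} if it is both.
\end{defi}

These notions are stable under base change. The classification of local fields cannot simply be imported through the Boolean Lemma, since it asserts the existence of isomorphisms and of a partition of the base into opens. We construct these from compactness, without using Haar measure.

\subsection{Topologically Nilpotent Points}

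\begin{lem}\label{lem:compact}
Let $D$ be a compact subspace of a localic field $K$, and let $V\ni0$ be open.
\begin{enumerate}
\item There is an open $W\ni0$ with $WD\subseteq V$.
\item There is $k\ge1$ such that any $k+1$ points of $D$ include two whose difference, in either order, lies in $V$.
\item If $D\subseteq W_1\vee W_2$ for opens $W_1,W_2$, then $D\subseteq W_1$ or $W_2$ is positive.
\item If $D$ is a neighbourhood of $0$, then $V$ contains a compact neighbourhood of $0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), take $W=\{x\mid\forall d\in D.\ xd\in V\}$. For (ii), cover $D$ by $k$ opens $V_i$ with $V_i-V_i\subseteq V$. For (iii), $D$ is covered by the directed family $\{W_1\}\cup\{K\mid W_2\text{ is positive}\}$.

For (iv), the open $\{(x,y)\mid x\ap y\}$ is a join of rectangles, so $K^\times$ is the directed join of the opens that are disjoint from some neighbourhood of $0$. One such open $W'$ contains the compact subspace $D\setminus V$. Then $D\setminus W'$ is as required.
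\end{proof}

Let $K$ be locally compact. Joining a compact neighbourhood of $0$ with its translate by $1$, we fix an open $U$ and a compact $C$ with $0,1\in U\subseteq C$. Define an open neighbourhood of $0$ by
\[N=\{t\mid\forall c\in C.\ tc\in U\land tc\ap1\}.\]

\begin{lem}[Contraction Lemma]\label{lem:contract}
Let $t\in N$. Then every open $V\ni0$ contains $t^nC$ for all large $n$.
\end{lem}
\begin{proof}
Since $tC\subseteq U\subseteq C$, the subspaces $t^nC$ decrease, and $t^n\in C$ for all $n\ge0$. Let $D$ be the compact image of $C\times C$ under $(c,c')\mapsto c\,(1-tc')^{-1}$, and choose an open $W\ni0$ with $WD\subseteq V$. By Lemma~\ref{lem:compact}(ii) there are $n<m$ with $t^n-t^m\in W$. For $c\in C$ we then have
\[t^nc=(t^n-t^m)\cdot c\,(1-t\cdot t^{m-n-1})^{-1}\in V.\qedhere\]
\end{proof}

In particular, $K$ is non-discrete iff $N\wedge K^\times$ is positive.

\subsection{Constructing an Absolute Value}

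An \emph{absolute value on $K$} is a map $|\cdot|\colon K\to[0,\infty)$ satisfying the conditions of Definition~\ref{def:av}, such that $K^\times=\{|x|>0\}$ and the balls $\{|x|<\epsilon\}$ form a base at $0$.

\begin{prop}\label{prop:absval}
A local field $K$ locally has an absolute value whose closed balls are compact, together with a point $t$ such that $|t|=\frac12$.
\end{prop}
\begin{proof}
Locally, choose $t\in N\wedge K^\times$. We measure units against the powers of $t$. Say that $n\in\Z$ is a \emph{level} of $x$ if
\[x\in t^nU\quad\text{and}\quad x\notin t^{n+2}C.\]
This is an open condition on $x$. As $t^2c=t(tc)\ap1$ for all $c\in C$, the integer $n$ is a level of $t^n$.

\smallskip\noindent\emph{Step 1: Every unit has a level.}
Let $x\in K^\times$. Apply the Contraction Lemma to the neighbourhoods $\{z\mid zx\in U\}$ and $\{z\mid z\ap x\}$. We find that $x\in t^nU$ for some $n\in\Z$, and that $x\notin t^mC$ for all large $m$. Since $t^{n+2}C\subseteq t^{n+1}U$, either $x\notin t^{n+2}C$ or $x\in t^{n+1}U$. In the first case $n$ is a level. In the second we repeat the argument with $n+1$, and the process stops after boundedly many steps. This shows more precisely that a unit in $t^nU$ has a level $\ge n$.

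\smallskip\noindent\emph{Step 2: Levels are almost additive.}
If $n$ is a level of $x$, then $t^{-n}x$ lies in the compact subspace $A=C\setminus t^2U$ of $K^\times$. So if $n,m,l$ are levels of $x,y,xy$, then $t^{l-n-m}$ lies in the compact subspace $D=AAA^{-1}$ of $K^\times$. The complement of $D\vee D^{-1}$ is a neighbourhood of $0$, so there is $e\in\N$ such that it contains $t^j$ for all $j>e$. Thus
\begin{equation}\label{eq:quasi}
-e\le l-n-m\le e,
\end{equation}
with $e$ independent of $x$ and $y$. Taking $y=1$ shows that two levels of one unit differ by at most $e$.

\smallskip\noindent\emph{Step 3: A homomorphism $w\colon K^\times\to\R$.}
Let $n_j$ denote any level of $x^j$, for $j\ge1$. By~\eqref{eq:quasi} and induction, $n_{ij}$ differs from $in_j$ by at most $ie$. Hence any two of the intervals
\[\Bigl[\frac{n_j-e}{j},\frac{n_j+e}{j}\Bigr]\]
meet, since those for $i$ and $j$ both contain $n_{ij}/ij$. They are arbitrarily short, so they determine, geometrically in $x$, a real $w(x)$ lying in all of them. Applying~\eqref{eq:quasi} to $x^j$ and $y^j$ gives $w(xy)=w(x)+w(y)$. Also $w(t)=1$, and $w(x)$ is within $e$ of every level of $x$.

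\smallskip\noindent\emph{Step 4: Extension across $0$.}
Define a non-negative real $|x|$ by declaring, for positive rationals $r$,
\begin{align*}
r<|x|&\iff x\ap0\land r<2^{-w(x)},\\
|x|<r&\iff\bigl(x\ap0\land2^{-w(x)}<r\bigr)\lor\exists n.\,\bigl(x\in t^nU\land2^{e-n}<r\bigr).
\end{align*}
At a Boolean point this describes $0$ if $x=0$, and by Steps~1 and~3 it describes $2^{-w(x)}$ otherwise. So it defines a multiplicative map $K\to[0,\infty)$, with $K^\times=\{|x|>0\}$ and $|t|=\frac12$. Again on Boolean points, Steps~1 and~3 give
\[\{|x|\le2^{-n-e}\}\ \subseteq\ t^nU\ \subseteq\ \{|x|\le2^{e-n}\}\qquad(n\in\Z).\]
Hence the balls form a base at $0$, and each closed ball is closed in some $t^nC$, so is compact. Finally, $|1+x|$ is bounded on the compact ball $\{|x|\le1\}$. Fact~\ref{fact:classical}(ii) now gives~\eqref{eq:artin} at Boolean points, and so everywhere.
\end{proof}

For the next three results, fix $|\cdot|$ and $t$ as in Proposition~\ref{prop:absval}. Fix also $k$ as in Lemma~\ref{lem:compact}(ii), for $D=\{|x|\le2\}$ and $V=\{|x|<1\}$. The next statement is not valid for the generic absolute value on $\Q$. It is the reason why $\LF$ separates the Archimedean fields from the others.

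\begin{lem}[Dichotomy]\label{lem:dichotomy}
Either $|2|>1$ or $|2|\le1$.
\end{lem}
\begin{proof}
Each of the integers $j=0,\dots,k$ has $|j|>1$ or $|j|<2$. So either some integer has $|j|>1$, or, by the choice of $k$, some integer $n\ge1$ has $|n|<1$. In the first case $|2|>1$, by~\eqref{eq:artin}. In the second case $|2|\le1$, since otherwise we could rescale to $|2|=2$ and contradict Fact~\ref{fact:classical}(iii). Both implications may be checked with excluded middle.
\end{proof}

\subsection{The Archimedean Case}

\begin{prop}\label{prop:arch}
If $|2|>1$, then either $K\cong\R$, or $K\cong\CC$ locally.
\end{prop}
\begin{proof}
Raise $|\cdot|$ to the power $1/\log_2|2|$, so that $|2|=2$. By Ostrowski's Theorem, any finitely many Boolean points of $K$ generate a field that embeds isometrically in $\CC$. In particular $K$ is a $\Q$-algebra. Define maps $K\to\R$ by
\[a(x)=\tfrac14\bigl(|x+1|^2-|x-1|^2\bigr),\qquad h(x)=|x|^2-a(x)^2.\]
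Under any such embedding, these are the real part and the square of the imaginary part. By Lemma~\ref{lem:compact}(iii), one of the following two cases holds.

\smallskip
\textbf{Case 1:} $h<\frac14$ on the ball $\{|x|\le1\}$. Then $h=0$ everywhere. For if a Boolean point $x$ had $h(x)>0$, some $rx+r'$ with $r,r'\in\Q$ would be sent so close to $\frac34i$ as to violate the hypothesis. Therefore $a\colon K\to\R$ is an isometric ring homomorphism. It is dense because its image contains $\Q$, so it is an isomorphism by Lemma~\ref{lem:iso}.

\smallskip
\textbf{Case 2:} $\{h>0\}$ is positive. Locally, choose $x_0$ with $h(x_0)>0$, and put
\[\phi(x)=a(x)+i\,\frac{a(x)a(x_0)-a(xx_0)}{\sqrt{h(x_0)}}.\]
On Boolean points, $\phi$ agrees with any isometric embedding that sends $x_0$ to the upper half-plane. So $\phi\colon K\to\CC$ is an isometric ring homomorphism. It is dense because its image contains $\Q+\Q\phi(x_0)$, and Lemma~\ref{lem:iso} applies again.
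\end{proof}

\subsection{The Non-Archimedean Case}

\begin{prop}\label{prop:nonarch}
If $|2|\le1$, then $\OO=\{|x|\le1\}$ is a compact open subring and $\m=\{|x|<1\}$ is a compact open ideal of it. Locally, $\m=\pi\OO$ for some $\pi\in K^\times$.
\end{prop}
\begin{proof}
By~\eqref{eq:artin} the absolute value is ultrametric, so $\OO$ is a subring and $\m$ is an ideal. Put $\gamma=2^{1/k}$. If $1<|x|<\gamma$, then $1,x,\dots,x^k$ lie in the ball of radius $2$ and are at mutual distances greater than $1$. This contradicts the choice of $k$. Taking inverses also excludes $\gamma^{-1}<|x|<1$. Hence $\OO=\{|x|<\gamma\}$ and $\m=\{|x|\le\gamma^{-1}\}$, and both are compact and open.

Since $\m$ is overt and compact, $\rho=\sup_{x\in\m}|x|$ is a Dedekind real; its locatedness is Lemma~\ref{lem:compact}(iii). We have $\rho\ge|t|>0$, so $\{\pi\in\m\mid|\pi|>\rho/\gamma\}$ is positive. Locally, choose a point $\pi$ of it. Every $x\in\m$ then has $|x/\pi|<\gamma$, so $x\in\pi\OO$.
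\end{proof}

Call a local field \emph{real} or \emph{complex} if it is locally isomorphic to $\R$ or to $\CC$. Call it \emph{non-Archimedean} if it locally has an absolute value as in Proposition~\ref{prop:absval} with $|2|\le1$. These types exclude one another: $\R$ has no square root of $-1$, and neither $\R$ nor $\CC$ has a compact open subgroup.

\begin{defi}\label{def:tower}
A \emph{chain ring of length $n$} is a finite commutative local ring whose maximal ideal has a generator $\pi$ with $\pi^n=0\ne\pi^{n-1}$. A \emph{tower} is a sequence of surjective ring homomorphisms
\[A_1\longleftarrow A_2\longleftarrow A_3\longleftarrow\cdots\]
in which $A_n$ is a chain ring of length $n$. For a prime power $q$, let $\thT_q$ be the theory of towers in which $A_1$ has $q$ elements, with a symbol for $\ne$ on each sort.
\end{defi}

In a model of $\thT_q$ the ring $A_n$ has $q^n$ elements. So the theory is coherent, and all homomorphisms between its models are isomorphisms. We write $[\thT_q]$ for its classifying topos.

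\begin{prop}\label{prop:towers}
The groupoid of non-Archimedean local fields is equivalent to the groupoid of towers, compatibly with base change.
\end{prop}
\begin{proof}
We give constructions in both directions.

\smallskip\noindent\emph{Step 1: From fields to towers.}
Work locally, with $\OO$, $\m$ and $\pi$ as in Proposition~\ref{prop:nonarch}. The ideal $\m^n=\pi^n\OO$ is open and closed. Cover $\OO$ by finitely many positive opens $V_i\subseteq\OO$ with $V_i-V_i\subseteq\m^n$, and locally choose a point in each. This shows that $\OO$ is a finite disjoint union of cosets of $\m^n$. So $A_n=\OO/\m^n$ is a finite ring. Since the points of $\OO\setminus\m$ are invertible in $\OO$, it is a chain ring of length $n$.

The construction is independent of all choices. Indeed, $\m$ is the space of topologically nilpotent points, $\OO=\{x\mid x\m\subseteq\m\}$, and any two choices of $\pi$ differ by a unit of $\OO$. Hence the tower descends.

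\smallskip\noindent\emph{Step 2: From towers to fields.}
Let $\OO=\lim A_n$, a compact localic ring. It is overt and its projections are open surjections, because the transition maps are surjections of finite sets. So locally there is $\pi\in\OO$ whose image generates the maximal ideal of $A_2$, and hence that of every $A_n$. Multiplication by $\pi^r$ induces bijections $A_n\to\pi^rA_{n+r}$. In the limit, it is an isomorphism from $\OO$ onto the open and closed kernel of $\OO\to A_r$.

Let $K=\bigvee_r\pi^{-r}\OO$ be the union of the chain of open embeddings
\[\OO\xrightarrow{\ \pi\ }\OO\xrightarrow{\ \pi\ }\OO\longrightarrow\cdots.\]
The ring operations extend to $K$, making it the universal localic $\OO$-algebra in which $\pi$ is invertible. The point $0$ is closed, and its complement is the disjoint union of the opens $\pi^r\OO^\times$, where $r\in\Z$ and $\OO^\times=\lim A_n^\times$. The compact opens $\pi^r\OO$ form a base at $0$, and each contains a unit of $K$. So $K$ is a local field. It is non-Archimedean, with $|x|=2^{-r}$ on $\pi^r\OO^\times$. Two choices of $\pi$ differ by a unit of $\OO$, so $K$ descends by its universal property.

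\smallskip\noindent\emph{Step 3: The constructions are inverse.}
The field of Step~2 has $\OO/\m^n=A_n$. Conversely, for a non-Archimedean local field, the map $\OO\to\lim\OO/\m^n$ is dense, and the $\m^n$ form a base at $0$. It is an isomorphism by Lemma~\ref{lem:iso}. Finally $K=\bigvee_r\pi^{-r}\OO$, because $|\pi|<1$.
\end{proof}

\subsection{The Classifying Topos}

\begin{thm}\label{thm:local}
In every topos, each local field is real, complex or non-Archimedean. The groupoid of local fields in a topos $\E$ is equivalent, compatibly with base change, to the category of maps from $\E$ to
\[\LF=\mathbf 1\amalg B(\Z/2)\amalg\coprod_q\,[\thT_q].\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:absval}, Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:arch}, there is an open surjection $Z\to\mathbf 1$ such that $Z$ is covered by three opens, over which $K$ is real, complex and non-Archimedean respectively. The types are exclusive, so this gives a map from $Z$ to a three-element set, and the map agrees on the two projections from $Z\times Z$. By descent it is constant. This proves the first claim.

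Since $\Q$ is dense in $\R$, an isomorphism $\R\to K$ is unique when it exists. So the local isomorphisms for a real field descend, and real fields are classified by $\mathbf 1$.

Let $K$ be complex. The space $I=\{x\in K\mid x^2=-1\}$ is locally a two-element set. Hence it is a set, and a $\Z/2$-torsor under negation. For each $j\in I$ there is locally an isomorphism $\CC\to K$ with $i\mapsto j$. It is unique, since $\Q(i)$ is dense in $\CC$, so it descends. Thus $K$ is the twist of $\CC$ by $I$, with $\Z/2$ acting by conjugation. Every torsor arises from its own twist, so complex fields are classified by $B(\Z/2)$.

The remaining summands come from Proposition~\ref{prop:towers}, on separating towers by the cardinality of $A_1$.
\end{proof}

The non-trivial completions of $\Q$ can now be characterised with no reference to Definition~\ref{def:completion}.

\begin{cor}\label{cor:localQ}
Local fields with a dense homomorphism from $\Q$ are classified by the set $\Sigma$. In every topos, such a field is $\R$ or is $\Q_p$ for some prime $p$.
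\end{cor}
\begin{proof}
Locally $K$ has an absolute value, and by density its restriction $v$ to $\Q$ is non-trivial. The Extension Lemma, used in both directions, gives $K\cong\Q_v$. By Corollaries~\ref{cor:PlQ} and~\ref{cor:fibres}, this is $\R$ or some $\Q_p$. The element of $\Sigma$ and the isomorphism are unique by Theorem~\ref{thm:completions}, so they descend. Conversely, $\R$ and the $\Q_p$ are local fields.
\end{proof}

Part of the theorem survives without any assumption of non-discreteness.

\begin{cor}\label{cor:rigid}
A locally compact localic field is real, or is complex, or has a compact open additive subgroup. These cases are mutually exclusive.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:compact}(iv), choose an open $W$ and a compact $D$ with $0\in W\subseteq D$ and $D-D\subseteq N$. Then $D-D\subseteq W\vee(N\wedge K^\times)$. By Lemma~\ref{lem:compact}(iii), either $D-D\subseteq W$ or $N\wedge K^\times$ is positive. In the first case $D=W$ is a compact open subgroup. In the second, $K$ is a local field and Theorem~\ref{thm:local} applies, with $\OO$ as the subgroup when $K$ is non-Archimedean.
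\end{proof}

\section{Comparisons and Applications}\label{sec:compare}

In this section the base topos is $\Set$, and we reason classically.

\subsection{Other Possible Notions of Completion}\label{subsec:nogo}

Consider a class of localic fields that is stable under base change. Say that it \emph{has a classifying topos} if there is a member over some topos $T$ such that, for every $\E$, pulling back gives an equivalence from the groupoid of maps $\E\to T$ to the groupoid of members in $\E$.

One might expect to obtain the generic completion directly from the metric completions, by forgetting their absolute values. This is impossible, which is why we passed to the quotient $Y_1/G$.

\begin{prop}\label{prop:nogo1}
No class containing the bundle of metric completions $\Q_v$ over $\av(\Q)$ has a classifying topos.
\end{prop}
\begin{proof}
Suppose the bundle is classified by $\av(\Q)\to T$. The isomorphisms $\Q_v\cong\Q_{v^\alpha}$ satisfy the cocycle identity, so this map factors through $\Pl(\Q)$ by Theorem~\ref{thm:places}. Fix a prime $p$. Over the interval $s\in[0,1]$, the absolute values $|\cdot|_p^{s}$ and $|\cdot|_p^{s^2}$ have the same place, so their metric completions are isomorphic.

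The isomorphism fixes $\Q$. By its continuity at $(s,\xi)=(0,0)$, there is $\delta>0$ such that $s<\delta$ and $|x|_p^s<\delta$ imply $|x|_p^{s^2}<\frac12$. Choose $m$ with $p^{-m}<\delta$, and take $x=p^n$ and $s=m/n$. We get $p^{-m^2/n}<\frac12$ for all large $n$, which is false.
\end{proof}

That obstruction involves the trivial place. The next one does not, and shows that local compactness is essential to Theorem~\ref{thm:local}.

\begin{prop}\label{prop:nogo2}
No class containing every localic field that admits a non-trivial absolute value has a classifying topos.
\end{prop}
\begin{proof}
For $(s,c)\in B=[0,1]\times[1,2]$, define a multiplicative seminorm on $R=\Q[u,u^{-1}]$ by
\[|f|_{s,c}=|f(c\,2^{-1/s})|_\infty^{\,s}\quad(s>0),\qquad|f|_{0,c}=2^{-\operatorname{ord}_u f}.\]
It is continuous in $(s,c)$. Wherever $|f|>0$, there are $g\in R$ with $|fg-1|$ arbitrarily small. So the construction of Section~\ref{subsec:metric} applies to $R$ and gives a localic field $K$ over $B$. Its absolute value is non-trivial, since $0<|u/2|\le\frac12$. On the segment $\{s\}\times[1,2]$ the field is constant, equal to $\R$ if $s>0$ and to $\Q((u))$ if $s=0$.

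Suppose $K$ is classified by $\kappa\colon B\to T$. Then every sheaf $\kappa^*E$ is constant on each segment. By proper base change, it is naturally the pullback of its direct image on $[0,1]$. Hence the restrictions of $\kappa$ to $c=1$ and to $c=\sqrt2$ are isomorphic, and so are the corresponding fields $K_1$ and $K_{\sqrt2}$ over $[0,1]$.

For $s>0$ the isomorphism is the identity of $\R$. It therefore carries the section $u$ of $K_{\sqrt2}$ to a section $\xi$ of $K_1$ with value $\sqrt2\cdot2^{-1/s}$. By density there is $f\in R$ with $|\xi-f|<\frac14$ near $s=0$. Putting $z=2^{-1/s}$, this says that $|\sqrt2\,z-f(z)|_\infty<z^2$ for all small $z>0$. That is impossible, since $f$ has rational coefficients.
\end{proof}

\begin{rem}
Commutativity is also essential to Theorem~\ref{thm:local}. If the quaternions were classified by a point of a topos, their automorphism group $\mathrm{SO}(3)$ would act continuously on the stalks at that point. Being connected it would act trivially there, and hence trivially on the quaternions.
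\end{rem}

\subsection{Comparisons with Earlier Work}

The closest work on places is that of Ng and Vickers~\cite{Ng,NVblur}, to whom the use of descent along exponentiation is due. They show that each non-Archimedean place of $\Q$ is a point, while \emph{lax} descent along $(0,1]$ turns the Archimedean place into an interval of upper reals. Theorem~\ref{thm:places} is consistent with this. Lax descent does not require the maps $\theta_{v,\alpha}$ to be invertible, whereas a topos that classifies completions must invert them, because $F_v\cong F_{v^\alpha}$.

Point-set quotients of Berkovich spaces by exponentiation, with the trivial absolute values removed, are studied by Fantini~\cite{Fan}. Step~2 of Theorem~\ref{thm:places} adapts the familiar argument for conic sheaves, and Proposition~\ref{prop:nogo2} uses a hybrid degeneration of the kind familiar from Berkovich geometry. Constructive localic completions for a given metric or uniformity are developed by Vickers~\cite{Vic}, Henry~\cite{Hen} and Manuell~\cite{Man}.

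Manuell and Wrigley~\cite{MW} construct localic categories and groupoids that classify proper separated bundles with structure, and Townsend~\cite{Tow} treats locally compact locales. Such classifiers need not come from toposes, as the quaternions illustrate. Theorem~\ref{thm:local} shows that for local fields a topos does suffice, and computes it. The route to an absolute value through topologically nilpotent elements is classical~\cite{Kap,War}, and Step~3 of Proposition~\ref{prop:absval} is the usual homogenisation of a quasimorphism.

The comparison of local fields through the rings $\OO/\m^n$ goes back to Krasner and Deligne~\cite{Del}. De la Salle and Tessera~\cite{ST} study the resulting metric space of local fields. Li-Huerta~\cite{LH} constructs families over $\N\cup\{\infty\}$ in which $p$-adic fields converge to $\mathbb F_q((t))$, and uses them as a moduli space. In those works the families are built from the finite rings, as in Step~2 of Proposition~\ref{prop:towers}. Theorem~\ref{thm:local} supplies the converse: in \emph{every} family of non-Archimedean local fields, over any base, each ring $\OO/\m^n$ is locally constant, and these rings determine the family.

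\subsection{Consequences for Number Theory}

We end with three questions raised in~\cite[\S5.2]{NV22}.

The first is whether the topos of places is related to the Arakelov compactification of $\Spec(\Z)$. By Corollary~\ref{cor:PlQ}, $\Pl(\Q)$ is a spectral space whose compact opens are the finite subsets of $\Sigma$ and the whole space. The opposite lattice is the lattice of compact opens of $\Spec(\Z)\cup\{\infty\}$ with its Zariski topology, as in~\cite{Dur}. So $\Pl(\Q)$ is the Hochster dual of that space.

The second is what the generic completion says about the Hasse Principle. Given a finite system of polynomial equations over $\Q$, let $\sigma$ be the open of $\Pl(\Q)$ on which it has a solution in local sections of $\widehat\Q$. The only neighbourhood of the trivial place is the whole space, and the fibre there is $\Q$. So $\sigma$ is everything iff the system has a rational solution. The non-trivial places are open points and form a dense subspace. So $\neg\neg\sigma$ is everything iff the system is soluble in $\R$ and in every $\Q_p$. The Hasse Principle for the system is thus exactly the rule that passes from $\neg\neg\sigma$ to $\sigma$.

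The third is how $\R$ differs from the $\Q_p$. As places they behave alike, for every permutation of $\Sigma$ extends to $\Pl(\Q)$. As members of families they do not. By Corollary~\ref{cor:rigid}, if a family of locally compact fields over a connected base has one fibre $\R$, then it is the constant family $\R$. This fails for $\Q_p$. Give $\Q_p\amalg\mathbb F_p$ the topology whose opens are the sets $V\amalg A$ with $V$ open in $\Q_p$ and containing the preimage of $A$ in $\Z_p$. The result is a locally compact field over the Sierpi\'nski space, with fibres $\Q_p$ and $\mathbb F_p$. The reals can degenerate only through families that are not locally compact, and Proposition~\ref{prop:nogo2} shows that no topos classifies all such families.

\end{document}
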